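\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}{\bar\rho}
\newcommand{\bp}{\bar\phi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Global stability of planar phase boundaries]{Global stability of planar phase boundaries in a hyperbolic-parabolic model of vasculogenesis}
\author{Claude}
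\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic-parabolic model of vasculogenesis in $\R^d$, $d=2,3$, when chemotaxis overcomes the pressure on an interval of densities. A dilute and a dense phase can then coexist across a planar front, without boundary forcing. We prove that this front attracts every finite-energy weak solution, up to a displacement whose slope tends to zero. Neither the front nor the perturbation has to be small, and the solution may contain shocks and vacuum. For integrable perturbations the excess energy decays at the sharp rate $t^{-(d+1)/3}$, and the displacement has an explicit self-similar profile of width $t^{1/3}$. Small smooth perturbations generate global classical solutions. The main tool is a quantitative Darcy law for weak solutions, which we derive from a space-time Monge--Amp\`ere equation.
\end{abstract}
\maketitle

\section{Introduction}

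Endothelial cells seeded at random on a gel gather into dense cords, separated by sharp borders from regions that contain few cells. The following system was proposed in \cite{Gamba,ABP} to describe this process:
\begin{equation}\label{model}
\begin{cases}
\rho_t+\dv m=0,\\
m_t+\dv\Big(\dfrac{m\otimes m}{\rho}\Big)+\nabla p(\rho)=\mu\rho\nabla\phi-\alpha m,\\
\phi_t=\Delta\phi+a\rho-b\phi .
\end{cases}
\end{equation}
Here $\rho$ is the cell density, $m=\rho u$ the momentum, $\phi$ the concentration of a chemoattractant and $p$ the pressure. The constants $\mu,\alpha,a,b$ are positive.

The stability theory of \eqref{model} has been developed around the condition
\begin{equation}\label{convex}
p'(\rho)-\frac{a\mu}{b}\rho>0,
\end{equation}
which comes from the linear analysis of constant states \cite{KGP}. Small global solutions near constant states were obtained in \cite{DS,CHS}, and convergence to diffusion waves in \cite{LPW1,LPW2}. These solutions flatten out, so they do not account for the borders seen in experiments. For this reason Hong, Peng, Wang and Zhu \cite{HPWZ} looked for stable phase transitions. Assuming \eqref{convex} for all $\rho>0$, they constructed a monotone steady state on the half line. They proved its stability when both its amplitude and the perturbation are small. Steady states with vacuum were constructed in \cite{BCR,HHYZ}.

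The transition in \cite{HPWZ} is held in place by a Dirichlet condition on $\phi$. A transition that the cells sustain by themselves requires \eqref{convex} to fail, because the left side of \eqref{convex} must have integral zero between the two end states. To our knowledge, the stability of such a phase boundary has not been established for \eqref{model}, even for small perturbations. We treat this problem in $\R^d$, $d=2,3$, for perturbations of any size. We assume that
\begin{equation}\label{H1}
p\in C^1[0,\infty)\cap C^\infty(0,\infty),\quad p(0)=0,\quad C^{-1}\le \frac{p'(\rho)}{1+\rho^{\gamma-1}}\le C\quad\text{for some }\gamma>d,
\end{equation}
and that there are $0<s_1<s_2$ such that
\begin{equation}\label{H2}
p'(\rho)-\frac{a\mu}{b}\rho\quad\text{is negative on }(s_1,s_2)\text{ and positive outside }[s_1,s_2].
\end{equation}
For example, if $p=c_1\rho+c_2\rho^\gamma$ with $c_1,c_2>0$, then \eqref{H2} holds as soon as the left side of \eqref{convex} is negative somewhere.

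Under these assumptions there is a planar front between two phases $\rho_-<\rho_+$. We show that every weak solution with finite excess energy relaxes to it, and we determine the rate and the leading term for integrable perturbations. The initial state may contain droplets, holes and vacuum, and it need not have a recognizable interface.

The closest results concern parabolic problems. The double-well structure of the chemotactic energy was used by Mellet \cite{Mellet} and Rozowski \cite{Roz} to study Hele--Shaw limits of Keller--Segel systems. For small perturbations of planar Cahn--Hilliard fronts, stability and the scale $t^{1/3}$ were obtained by Korvola, Kupiainen and Taskinen \cite{KKT} for $d\ge3$; Howard \cite{Howard} extended the stability to $d=2$. Otto, Schubert and Westdickenberg \cite{OSW} proved the energy decay $t^{-4/3}$ for large solutions of the sharp-interface Mullins--Sekerka flow in $\R^3$, under a regularity hypothesis, and treated graphs in $\R^2$.

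The main difficulty in \eqref{model} is that the density is not smoothed. The dissipation controls only $|m|^2/\rho$ and $\phi_t^2$, and the momentum flux is merely integrable. We show that the dissipation nevertheless controls, linearly, both the gradient of an approximate chemical potential and the distance from $\rho$ to the corresponding local equilibrium (Lemma \ref{darcy}). The proof starts from Serre's Monge--Amp\`ere argument for compensated integrability \cite{Serre}; see also \cite{DST} for related semicontinuity results. We apply that argument to a shifted tensor, for which the defect in Serre's inequality is coercive. A Liouville theorem then produces a single interface after a finite time. Its motion is analyzed by Fourier splitting \cite{Schonbek} and by testing against solutions of dual linear problems, in the spirit of \cite{OSW}.

Section \ref{s2} states the results. Section \ref{s3} treats the stationary problem, Section \ref{s4} the weak solutions, and Section \ref{s5} the classical solutions.

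\section{Statement of main results}\label{s2}

We write $x=(x',z)\in\R^{d-1}\times\R$, $\nabla'=\nabla_{x'}$, and $\mathbf e$ for the unit vector in the $z$ direction. The norms of $L^2$, $H^k$ and $L^\infty$ are $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$. For $f$ on $\R^{d-1}$, $\|f\|_{\le K}$ is the $L^2$ norm of its projection onto the frequencies $|\xi|\le K$. The relation $f\sim g$ means $C^{-1}g\le f\le Cg$. Rescaling $t,x,\rho,m,\phi$, and with them $p$ and $\alpha$, we assume from now on that
\[
a=b=\mu=1 .
\]

The following facts are checked in Section \ref{s3}. There is a unique pair $0<\rho_-<\rho_+$ obeying Maxwell's rule
\begin{equation}\label{maxwell}
\int_{\rho_-}^{\rho_+}(p'(s)-s)\dd s=\int_{\rho_-}^{\rho_+}\frac{p'(s)-s}{s}\dd s=0 .
\end{equation}
We can choose $G$ with $\rho G''=p'$ so that $W(\rho)=G(\rho)-\rho^2/2$ is nonnegative and vanishes only at $\rho_\pm$. Put
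\[
\nu=(G')^{-1}:\R\to(0,\infty),\qquad G(\rho|n)=G(\rho)-G(n)-G'(n)(\rho-n),
\]
\[
V(s)=\min_{\rho\ge0}\Big\{W(\rho)+\frac12(\rho-s)^2\Big\}.
\]
Let $w=\sqrt{2V}$ on $[\rho_-,\rho_+]$ and $w=-\sqrt{2V}$ elsewhere. The \emph{excess energy} and the \emph{dissipation} are
\begin{equation}\label{energy}
E=\int_{\R^d}\Big(\frac{|m|^2}{2\rho}+G(\rho|\nu(\phi))+\frac12|B|^2\Big)\dd x,\qquad
D=\int_{\R^d}\Big(\alpha\frac{|m|^2}{\rho}+\phi_t^2\Big)\dd x,
\end{equation}
where
\[
B=\nabla\phi-w(\phi)\mathbf e .
\]
At vacuum points $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise. The integrand of $E$ is the usual free energy density
\[
\frac{|m|^2}{2\rho}+G(\rho)-\rho\phi+\frac12\phi^2+\frac12|\nabla\phi|^2
\]
minus the exact derivative $w(\phi)\phi_z$. This subtraction removes the infinite energy of a flat interface.

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$ and assume \eqref{H1}--\eqref{H2}. Then \eqref{model} has a smooth steady state $(\br(z),0,\bp(z))$ with $\br',\bp'>0$. Both profiles tend to $\rho_\pm$ exponentially as $z\to\pm\infty$, and their derivatives decay exponentially. Every bounded steady state $(\rho,0,\phi)$ with $E<\infty$ is either a translate of this front or one of the constants $(\rho_\pm,0,\rho_\pm)$.
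\end{theorem}

We fix one translate and consider data satisfying
\begin{equation}\label{data}
\rho_0\ge0,\quad \rho_0-\br\in L^2\cap L^\gamma,\quad |m_0|^2/\rho_0\in L^1,\quad \phi_0-\bp\in H^1\cap L^\infty .
\end{equation}
Such data have finite excess energy.

\begin{definition}\label{def}
A \emph{finite-energy weak solution} is a distributional solution of \eqref{model} on $\R^d\times(0,\infty)$ with data \eqref{data} and the following properties. The density is nonnegative, $(\rho,m)$ is weakly continuous from $[0,\infty)$ to $L^1_{\rm loc}$, and $\phi-\bp\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ for every $T$. For $s=0$ and for almost every $s>0$,
\begin{equation}\label{EI}
E(t)+\int_s^tD(\tau)\dd\tau\le E(s)\qquad\text{for all }t\ge s .
\end{equation}
\end{definition}

Set
\[
[\rho]=\rho_+-\rho_-,\qquad \sigma=\int_\R(\bp')^2\dd z,\qquad \kappa=\frac{\sigma(\rho_++\rho_-)}{\alpha[\rho]^2},
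\]
\[
\Gamma(x',t)=\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}\ee^{ix'\cdot\xi-\kappa|\xi|^3t}\dd\xi .
\]
The norm $\|\Gamma(t)\|$ is a constant multiple of $t^{-(d-1)/6}$. The next theorem is our main result.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $(\rho,m,\phi)$ be any finite-energy weak solution.

{\rm(i)} $E(t)\to0$ as $t\to\infty$. For large $t$, the level set $\{\phi(\cdot,t)=\bp(0)\}$ is a single $C^1$ graph, and there is a function $h(x',t)$ such that
\begin{equation}\label{orbital}
\|\rho-\br(z-h)\|^2+\|\rho-\br(z-h)\|_{L^\gamma}^\gamma+\|\phi-\bp(z-h)\|_1^2+\|\nabla h\|^2\le CE(t).
\end{equation}
Moreover $\|\phi-\bp(z-h)\|_\infty+\|\nabla h\|_\infty\to0$.

{\rm(ii)} Suppose also that $\rho_0-\br$ and $m_0$ are integrable, and let $M=\int(\rho_0-\br)\dd x$. Then
\begin{equation}\label{rate}
E(t)\le C(1+t)^{-(d+1)/3},
\end{equation}
$\phi\to\bp$ uniformly, and
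\begin{equation}\label{profile}
\Big\|\rho-\br-\frac{M}{[\rho]}\Gamma\,\br'\Big\|+\Big\|\phi-\bp-\frac{M}{[\rho]}\Gamma\,\bp'\Big\|_1=o\big(t^{-(d-1)/6}\big).
\end{equation}
If $M\ne0$, then $E(t)\sim t^{-(d+1)/3}$ for large $t$.
\end{theorem}

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm1}, there is $\delta_0>0$ with the following property. If $m_0=\rho_0u_0$ and
\[
\|\rho_0-\br\|_8+\|u_0\|_8+\|\phi_0-\bp\|_9\le\delta_0,
\]
then \eqref{model} has a unique global classical solution with $(\rho-\br,u,\phi-\bp)\in C([0,\infty);H^8\times H^8\times H^9)$ and $\inf\rho>0$. Theorem \ref{thm2} applies to it, and
\[
\lim_{t\to\infty}\big\|(\rho,m,\phi)-(\br,0,\bp)(z-h)\big\|_\infty=0 .
\]
For integrable perturbations this limit also holds with $h=0$.
\end{theorem}

\begin{remark}
No restriction is placed on $[\rho]$. Theorem \ref{thm2} uses only the equations and \eqref{EI}, so it does not need uniqueness or pointwise bounds on $\rho$ and $u$. Its constants may depend on the solution. We do not prove that every large datum admits a global weak solution; existence is established here only in the setting of Theorem \ref{thm3}.
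\end{remark}

\begin{remark}
Solutions may contain vacuum, but the dilute phase has positive density because $p'(0)>0$. Fronts that end in vacuum are not covered. Neither is the case $d=1$, where a decreasing front also has finite excess energy and the last assertion of Theorem \ref{thm1} fails.
\end{remark}

\section{Stationary problem (Proof of Theorem \ref{thm1})}\label{s3}

\subsection{Reformulation}
Choose any $G_0$ with $\rho G_0''=p'$ and put $W_0=G_0-\rho^2/2$. The function $W_0'$ increases from $-\infty$ on $(0,s_1]$, decreases on $[s_1,s_2]$, and then increases to $+\infty$. For $c\in[W_0'(s_2),W_0'(s_1)]$, integrate $W_0'-c$ between its smallest and largest zeros. The result is continuous and strictly decreasing in $c$, and it has opposite signs at the two endpoints. It therefore vanishes at exactly one interior value of $c$.

Condition \eqref{maxwell} says that $W_0$ has a common tangent at $\rho_\pm$. Such a tangent forces a third zero of $W_0'-c$ between these points, so $\rho_\pm$ are the outer zeros just found. Subtracting the tangent from $G_0$ gives $G$, and $W''(\rho_\pm)>0$.

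By \eqref{H1}, $G''\sim\rho^{-1}+\rho^{\gamma-2}$. Hence $\nu$ is smooth and Lipschitz, $\nu'>0$, and $\nu(s)=o(|s|)$ as $|s|\to\infty$. We have
\begin{equation}\label{fenchel}
W(\rho)+\tfrac12(\rho-s)^2=V(s)+G(\rho|\nu(s)),\qquad V'(s)=s-\nu(s),\qquad (p\circ\nu)'=\nu .
\end{equation}
The function $V$ vanishes only at $\rho_\pm$, where $V''=W''/(1+W'')>0$. Thus $V(s)\sim\min_\pm|s-\rho_\pm|^2$, the function $w$ is smooth and Lipschitz, and
\begin{equation}\label{wsign}
w'(\rho_-)>0>w'(\rho_+).
\end{equation}

\begin{lemma}\label{AC}
A bounded steady state $(\rho,0,\phi)$ with $E<\infty$ satisfies $\rho=\nu(\phi)$ and $\Delta\phi=V'(\phi)$.
\end{lemma}
\begin{proof}
The third equation shows that $\phi$ is Lipschitz. Since $\nabla p(\rho)=\rho\nabla\phi$, so is $\rho$. On each component of $\{\rho>0\}$, the function $G'(\rho)-\phi$ is constant. As $G'(0^+)=-\infty$, such a component has no boundary. Hence $\rho\equiv0$ or $\rho=\nu(\phi+c)$ everywhere. Finite energy leaves only $\rho=\nu(\phi)$, and \eqref{fenchel} gives the equation for $\phi$.
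\end{proof}

\subsection{Existence, monotonicity and decay}
Solve $\bp'=w(\bp)$ with $\bp(0)\in(\rho_-,\rho_+)$, and put $\br=\nu(\bp)$. Then $\bp''=V'(\bp)$, so \eqref{fenchel} shows that $(\br,0,\bp)$ is a steady state. Monotonicity follows from $w>0$ on $(\rho_-,\rho_+)$, and exponential decay from \eqref{wsign}.

\subsection{Uniqueness}
For a Lipschitz function $\phi\in H^2_{\rm loc}$, put $H=V(\phi)-\frac12\phi_z^2+\frac12|\nabla'\phi|^2$. We have the Hamiltonian identity (cf.\ \cite{Gui})
\begin{equation}\label{ham}
\nabla'\cdot(\phi_z\nabla'\phi)-H_z=(\Delta\phi-V'(\phi))\phi_z .
\end{equation}
Let $\phi$ be as in Lemma \ref{AC}. Modica's theorem \cite{Modica} states that a bounded entire solution of $\Delta\phi=V'(\phi)$, with $V\ge0$ smooth, satisfies $|\nabla\phi|^2\le2V(\phi)$. Therefore
\[
|\nabla'\phi|^2\le H\le C|B| .
\]
Also $\phi_z^2\le|B|^2+2w(\phi)\phi_z$, so $\int_{|x'|<2R}\phi_z^2\dd x\le CR^{d-1}$ for $R\ge1$.

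Let $\chi_R(x')$ be a standard cutoff, equal to $1$ for $|x'|\le R$ and $0$ for $|x'|\ge2R$. Since $B\in L^2$, there are $z_j\to\infty$ with $\int\chi_RH(x',z_j)\dd x'\to0$. Multiply \eqref{ham} by $\chi_R$ and integrate between the heights $z$ and $z_j$. For every $z$ we obtain
\[
\int\chi_R|\nabla'\phi(x',z)|^2\dd x'\le CR^{\frac{d-3}2}\|\nabla'\phi\|_{L^2(|x'|>R)} .
\]
The right side tends to zero as $R\to\infty$, because $d\le3$. Thus $\phi$ depends only on $z$. Since $d\ge2$ and $B\in L^2(\R^d)$, it follows that $\phi'=w(\phi)$. The bounded solutions of this equation are $\rho_\pm$ and the translates of $\bp$. This proves Theorem \ref{thm1}.\qed

\section{Asymptotic stability of weak solutions}\label{s4}

Fix a finite-energy weak solution and put
\[
\cE(t)=\sup_{s\ge t}E(s)+(1+t)^{-2}.
\]
By \eqref{EI}, the supremum equals $E(t)$ for almost every $t$, and $\int_t^\infty D\le\cE(t)$ for every $t$. The decay of the energy will follow from the next estimate.

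\begin{proposition}\label{key}
There are $T_*,\lambda_0>0$ and a function $\cD\ge D$ with
\begin{equation}\label{tail}
\int_t^\infty\cD\dd\tau\le C\cE(t/3)\qquad(t\ge0)
\end{equation}
such that, for almost every $t\ge T_*$ and all $0<\lambda\le\lambda_0$,
\begin{equation}\label{keyest}
E(t)^{\frac12}\le C\Big(\lambda^{-\frac12}\cD(t)^{\frac12}+I(\lambda)+\lambda^{\frac1{12}}\cE(t)^{\frac12}+\int_0^t\big(\lambda^{\frac23}\cD^{\frac12}+\lambda^{\frac{13}{12}}\cE^{\frac12}\big)\dd\tau\Big).
\end{equation}
Here $I(\lambda)\to0$ as $\lambda\to0$. If $\rho_0-\br$ and $m_0$ are integrable, one may take $I(\lambda)=\lambda^{(d+1)/6}$.
\end{proposition}

\subsection{Some preliminaries}
Let $U(r)=r^2+|r|^\gamma$. For $\rho\ge0$, $n$ in a compact subset of $(0,\infty)$, and $r=\rho-n$, assumption \eqref{H1} gives
\begin{equation}\label{elem}
G(\rho|n)\sim U(r),\qquad |p(\rho)-p(n)|\sim|r|+|r|^\gamma,\qquad |p(\rho)-p(n)-p'(n)r|\le CU(r).
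\end{equation}
The middle relation also holds for $n$ in compact subsets of $[0,\infty)$.

\begin{lemma}\label{bounds}
For all $x$ and $t\ge0$,
\[
|\phi(x,t)|+\int_{|\tilde x-x|<1}\rho(\tilde x,t)^\gamma\dd\tilde x\le C,
\]
where $C$ depends on the solution only through bounds for $E(0)$ and $\|\phi_0\|_\infty$. For $t\ge1$, the functions $\phi$ and $\nabla\phi$ are bounded and uniformly H\"older continuous in $(x,t)$.
\end{lemma}
\begin{proof}
The function $(\phi-\rho_+)_+$ lies in $H^1$, so $\int_{\{\phi>\rho_+\}}w(\phi)\phi_z\dd x=0$. Expanding $|B|^2$ on this set gives $\int_{\{\phi>\rho_+\}}V(\phi)\dd x\le E(0)$. The same holds on $\{\phi<\rho_-\}$. Since $W(\rho)\le V(\phi)+G(\rho|\nu(\phi))$, the bound for $\rho$ follows.

The assertions about $\phi$ now follow from the formula
\[
\phi(t)=\ee^{t(\Delta-1)}\phi_0+\int_0^t\ee^{s(\Delta-1)}\rho(t-s)\dd s
\]
and heat kernel estimates in uniformly local $L^\gamma$. The singularity for one derivative is $s^{-1/2-d/(2\gamma)}$, and its exponent is larger than $-1$ because $\gamma>d$.
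\end{proof}

We next localize Serre's inequality. Let $Q=(-2,2)^{1+d}$ and $Q'=(-1,1)^{1+d}$ be cubes in the variables $(t,x)$. We identify $Q$ with a torus, write $\av{\cdot}$ for the average over $Q$, and write $\partial=(\partial_t,\nabla)$. Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $Q'$.

Let $(\rho,m,\phi)$ be a space-time translate of the solution, defined on $Q$. Let $L\ge1$, and let $\rho_1,\rho_2:Q\to[0,L]$ satisfy $\partial_t\rho_1,\nabla p(\rho_2)\in L^1$. Define
\[
\mathbb A=\begin{pmatrix}\rho-\rho_1&m^T\\ m&\frac{m\otimes m}{\rho}+(p(\rho)-p(\rho_2))\mathrm{Id}\end{pmatrix}.
\]
By \eqref{model}, the row-wise space-time divergence of $\chi\mathbb A$ is the integrable function
\begin{equation}\label{Y}
Y=\chi\big(-\partial_t\rho_1,\ \rho\nabla\phi-\nabla p(\rho_2)-\alpha m\big)+\mathbb A\,\partial\chi .
\end{equation}
For a constant $\Lambda\ge2L$, put
\[
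s=1+\frac{\chi(\rho-\rho_1)}\Lambda,\quad s_*=1+\frac{\chi(\rho_2-\rho_1)}\Lambda,\quad q=1+\frac{\chi(p(\rho)-p(\rho_2))}{2p(L)},\quad g=s^{1/d}q .
\]
Then $s,q\ge\frac12$ and $\frac12\le s_*\le\frac32$. With $X=(s^{1/d}-s_*^{1/d})(q-1)$ and $\vartheta=1+\frac{s-1}d-s^{1/d}$, we have
\begin{equation}\label{gexp}
g-1=\frac{s-1}{d}+s_*^{1/d}(q-1)+X-\vartheta .
\end{equation}
The two factors of $X$ have the same sign. The first has modulus at least $c\chi\Lambda^{-1}\min\{|\rho-\rho_2|,1\}$, and the second is estimated by \eqref{elem}. Also $0\le\vartheta\le C(s-1)^2$. These constants do not depend on $\Lambda$. We can therefore fix $\Lambda=\Lambda(L)$ so large that, for some $c_*>0$,
\begin{equation}\label{coercive}
X\ge2c_*\chi^2U(\rho-\rho_2),\qquad 0\le\vartheta\le c_*\chi^2(\rho-\rho_1)^2 .
\end{equation}

Let $A_0=\operatorname{diag}(\Lambda,2p(L)\mathrm{Id})$ and $S=A_0^{-1}$. Denote by $\mathcal K$ the set of periodic functions $\psi$ with $\av\psi=0$ and $S+\partial^2\psi\ge0$. By semiconvexity, $\mathcal K$ is bounded in $W^{1,\infty}$ and compact in $W^{1,k}$ for every finite $k$, and
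\begin{equation}\label{semi}
\|\partial\psi\|_\infty\le C\|\psi\|_\infty^{1/2}\qquad(\psi\in\mathcal K).
\end{equation}

\begin{lemma}\label{MA}
The function $g$ is integrable, and there is $\psi\in\mathcal K$ such that
\begin{gather}
(d+1)\av g^{\frac d{d+1}}\le\av{s+dq}+C\av{|m|^2/\rho}-\av{Y\cdot\partial\psi},\label{MA1}\\
\av{|\partial\psi|^2}\le C\,|\av{(g-1)\psi}| .\label{MA2}
\end{gather}
\end{lemma}
\begin{proof}
The matrix
\[
A=A_0+\chi\mathbb A=\chi\rho\,(1,u)\otimes(1,u)+\operatorname{diag}\big(\Lambda-\chi\rho_1,\,2p(L)q\,\mathrm{Id}\big)
\]
is positive definite. Taking its Schur complement gives $\det(SA)\ge sq^d=g^d$.

We use the following theorem of Y.~Y.~Li \cite{Li}; see also \cite{CL}. For every smooth periodic $f>0$ with $\av f=1$, there is a smooth $\psi\in\mathcal K$ with $\det(S+\partial^2\psi)=f\det S$. As in \cite{Serre}, we apply the arithmetic-geometric mean inequality to $A:(S+\partial^2\psi)$ and integrate by parts:
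\begin{equation}\label{MA3}
(d+1)\av{(fg^d)^{\frac1{d+1}}}\le\av{\operatorname{tr}(SA)}-\av{Y\cdot\partial\psi}.
\end{equation}
For $0\le\tau\le1$, the cofactor matrix of $S+\tau\partial^2\psi$ is divergence free and is at least $(1-\tau)^d(\det S)A_0$. Differentiating $\av{\psi\det(S+\tau\partial^2\psi)}$ in $\tau$ and integrating over $[0,1]$, we get the classical estimate
\begin{equation}\label{MA4}
\av{A_0\partial\psi\cdot\partial\psi}\le(d+1)\av{(1-f)\psi}.
\end{equation}
By compactness of $\mathcal K$ and Fatou's lemma, every integrable $f\ge0$ of mean one admits some $\psi\in\mathcal K$ satisfying \eqref{MA3}--\eqref{MA4}. Taking $f$ proportional to $\min\{g,k\}$ bounds $\av{\min\{g,k\}}$ independently of $k$, so $g\in L^1$. Finally take $f=g/\av g$, and use $\av g\ge\frac14$ and $\av\psi=0$.
\end{proof}

\subsection{Local convergence and Darcy's law}

\begin{lemma}\label{local}
As $t\to\infty$,
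\[
\|B(t)\|_\infty\to0,\qquad \sup_x\iint_{(t,x)+Q}U(\rho-\nu(\phi))\to0 .
\]
\end{lemma}
\begin{proof}
Let $(\rho^k,m^k,\phi^k)$ be the translates of the solution by $(t_k,x_k)$, where $t_k\to\infty$. We pass to subsequences without comment. Since $D$ is integrable, $|m^k|^2/\rho^k$, $m^k$ and $|\phi^k_t|^2$ tend to zero in $L^1_{\rm loc}(\R^{1+d})$. By Lemma \ref{bounds}, $\phi^k\to\phi^\infty(x)$ and $\nabla\phi^k\to\nabla\phi^\infty$ locally uniformly.

Inequality \eqref{MA1} with $\rho_1=\rho_2=0$ bounds $\rho^k$ in $L^{\gamma+1/d}_{\rm loc}$. Hence $\rho^k\rightharpoonup\rho_1$ in this space, for a new function $\rho_1$, and $p(\rho^k)\rightharpoonup\pi$ in $L^{1+1/(d\gamma)}_{\rm loc}$. The limits satisfy
\[
\partial_t\rho_1=0,\qquad\nabla\pi=\rho_1\nabla\phi^\infty .
\]
The energy bound and \eqref{elem} imply that $\pi-p(\nu(\phi^\infty))\in L^1+L^2$ on each slab $(-T,T)\times\R^d$. A time increment of $\pi$ is independent of $x$ and belongs to this space, so it vanishes. Thus $\pi=\pi(x)$. This function is bounded in $W^{1,\gamma}$ on unit balls, hence bounded. Since $\rho_1^\gamma\le C\pi$ by convexity, $\rho_1$ is bounded too.

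Apply Lemma \ref{MA} with this $\rho_1$ and with $\rho_2=p^{-1}(\pi)$. By \eqref{Y}, $Y^k$ is the sum of a sequence tending to zero in $L^1$ and one tending weakly to zero in $L^{1+1/(d\gamma)}$. Compactness of $\mathcal K$ gives $\av{Y^k\cdot\partial\psi^k}\to0$. Since $s^k,q^k\rightharpoonup1$, we obtain $\limsup\av{g^k}\le1$. Then \eqref{gexp} and \eqref{coercive} yield
\[
2\av{\chi^2U(\rho^k-\rho_2)}\le\av{\chi^2(\rho^k-\rho_1)^2}+o(1)\le\av{\chi^2(\rho^k-\rho_2)^2}+o(1).
\]
The second inequality holds because $\rho_1$ is the weak limit. Hence $\rho^k\to\rho_2=\rho_1$ in $L^\gamma(Q')$, and the same argument applies to every translate of $Q'$.

The limit $(\rho_1,0,\phi^\infty)$ is therefore a bounded steady state. It has finite excess energy by Fatou's lemma. Theorem \ref{thm1} gives $\rho_1=\nu(\phi^\infty)$ and $\nabla\phi^\infty=w(\phi^\infty)\mathbf e$. Since the sequence $(t_k,x_k)$ was arbitrary, the lemma follows.
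\end{proof}

For a smooth solution, Darcy's law reads $\alpha m\approx-\rho\nabla(G'(\rho)-\phi)$. For a weak solution, $G'(\rho)-\phi$ may be discontinuous or infinite. The function $\Theta$ below takes its place.

\begin{lemma}\label{darcy}
For large $t$ there is a smooth function $\Theta(x,t)$ with the following properties. Set
\[
n=\nu(\phi+\Theta),\qquad r=\rho-n,\qquad \cD=D+\int_{\R^d}\big(|\nabla\Theta|^2+U(r)\big)\dd x .
\]
Then $\|\Theta\|_\infty+\|\Theta\|_1+\int U(r)\dd x\le C$, and \eqref{tail} holds for large $t$.
\end{lemma}
\begin{proof}
For $j\in\mathbb Z^{1+d}$ with large time component $j_0$, let $Q_j=j+Q$ and $Q_j'=j+Q'$. By Lemma \ref{local}, there is a unique $c_j$ with $\iint_{Q_j}(\rho-\nu(\phi+c_j))=0$. Put
\[
P_j=\iint_{Q_j}U(\rho-\nu(\phi+c_j)),\quad P_j'=\iint_{Q'_j}U(\rho-\nu(\phi+c_j)),\quad D_j=\iint_{Q_j}\Big(\frac{|m|^2}\rho+\phi_t^2\Big).
\]
We have
\begin{equation}\label{cj}
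c_j^2+P_j\le C\iint_{Q_j}U(\rho-\nu(\phi)),
\end{equation}
and the right side tends to zero uniformly as $j_0\to\infty$.

\medskip\noindent\textbf{Step 1:} \emph{A local estimate.} We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{locest}
P_j'\le\varepsilon P_j+C_\varepsilon D_j\qquad\text{whenever }j_0\ge C_\varepsilon .
\end{equation}
Suppose not. Then there is a sequence of cubes with $j_0\to\infty$ along which
\[
\delta^2:=P_j\to0,\qquad D_j=o(\delta^2),\qquad P_j'>\varepsilon\delta^2 .
\]
Translate these cubes to $Q$ and drop the index of the sequence. In this step, write $n=\nu(\phi+c_j)$ and $r=\rho-n$. Along a subsequence, $\phi\to\phi^\infty(x)$ uniformly together with its gradient, and $r/\delta\rightharpoonup\tilde r$ in $L^2(Q)$. Since $\nabla p(n)=n\nabla\phi$,
\[
r_t+\dv m=-\nu'(\phi+c_j)\phi_t,\qquad
\nabla(p(\rho)-p(n))-r\nabla\phi=-m_t-\alpha m-\dv\frac{m\otimes m}\rho .
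\]
Divide by $\delta$, and use \eqref{elem} and $\|m\|_{L^1(Q)}=o(\delta)$. In the limit,
\[
\tilde r_t=0,\qquad \nabla\big(p'(\nu(\phi^\infty))\tilde r\big)=\tilde r\,\nabla\phi^\infty .
\]
As $p'(\nu)\nu'=\nu$, these equations say that $\tilde r/\nu'(\phi^\infty)$ is constant. Since $\av{\tilde r}=0$, we conclude that $\tilde r=0$.

Now apply Lemma \ref{MA} with $\rho_1=\rho_2=n$, so that $s_*=1$ and $\vartheta\le X/2$. Because $r/\delta\rightharpoonup0$, each of $s-1$ and $q-1$ is the sum of a term that is $o(\delta)$ in $H^{-1}$ of the torus and a term that is $O(\delta^2)$ in $L^1$. In particular, their averages are $o(\delta)$. By \eqref{Y}, \eqref{elem} and the bound $\sqrt\rho\le C+|r|$, the vector $Y$ is the sum of a term $O(\delta)$ in $L^2$ and a term $O(\delta^2)$ in $L^1$.

Divide \eqref{MA1} by $d+1$ and raise it to the power $(d+1)/d$. This gives
\[
\av g-1\le\frac{\av{s-1}}d+\av{q-1}+o(\delta^2)+C|\av{Y\cdot\partial\psi}| .
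\]
The linear terms cancel against those of \eqref{gexp}, and we find
\begin{equation}\label{Xest}
\av X\le o(\delta^2)+C\delta\|\partial\psi\|+C\delta^2\|\partial\psi\|_\infty .
\end{equation}
Next, \eqref{MA2}, \eqref{gexp} and \eqref{Xest} imply
\[
\|\partial\psi\|^2\le o(\delta)\|\partial\psi\|+C(\delta^2+\av X)\|\psi\|_\infty
\le o(\delta)\|\partial\psi\|+C(\delta^2+\delta\|\partial\psi\|)\|\psi\|_\infty .
\]
As $\mathcal K$ is bounded, this first gives $\|\partial\psi\|\le C\delta$. By compactness and \eqref{semi}, $\psi\to0$ in $W^{1,\infty}$. The same inequality now gives $\|\partial\psi\|=o(\delta)$, so $\av X=o(\delta^2)$ by \eqref{Xest}. In view of \eqref{coercive}, this contradicts $P_j'>\varepsilon\delta^2$. The claim is proved.

\medskip\noindent\textbf{Step 2:} \emph{Summation.} Call $i$ and $j$ neighbors if $|i-j|_\infty\le1$. For neighbors, $|Q_i'\cap Q_j'|\ge1$, and hence
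\begin{equation}\label{cij}
|c_i-c_j|^2\le C(P_i'+P_j').
\end{equation}
The cubes $Q_i'$ of the neighbors of $j$ cover $Q_j$. Thus $P_j\le C\sum_iP_i'$, with the sum taken over these neighbors.

Put $x_l=\sum_{j_0=l}P_j'$. By \eqref{cj} and the energy bound, the sequence $x_l$ is bounded. Summing \eqref{locest} with a small fixed $\varepsilon$ gives, for large $l$,
\[
x_l\le\frac14(x_{l-1}+x_{l+1})+C\int_{l-2}^{l+2}D\dd t .
\]
Summation over finite ranges shows that $\sum x_l<\infty$. The tails $\tau_l=\sum_{k\ge l}x_k$ then satisfy $\tau_l\le\frac13\tau_{l-1}+C\cE(l-2)$. By iteration,
\begin{equation}\label{taul}
\tau_l\le C3^{-l/2}+C\cE(l/2-2).
\end{equation}
Take a smooth partition of unity $\eta_j=\eta_0(\cdot-j)$ with $\operatorname{supp}\eta_j\subset Q_j'$, and put $\Theta=\sum c_j\eta_j$. On $Q_j'$, the quantity $|\Theta-c_j|+|\nabla\Theta|$ is at most $C\max_i|c_i-c_j|$, where $i$ runs over the neighbors of $j$. The lemma follows from \eqref{cj}, \eqref{cij} and \eqref{taul}.
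\end{proof}

\subsection{Reformulation around the interface}

\begin{lemma}\label{graph}
For large $t$, the set $\{\phi(\cdot,t)=\bp(0)\}$ is a $C^1$ graph. There is $h_1(\cdot,t)\in H^1(\R^{d-1})$ such that $v_1=\phi-\bp(z-h_1)$ satisfies
\[
\|v_1\|_1+\|\nabla h_1\|\le C\|B\|,\qquad\|\partial_th_1\|\le C\|\phi_t\|,\qquad\|v_1\|_\infty+\|\nabla h_1\|_\infty\to0 .
\]
\end{lemma}
\begin{proof}
For fixed $t\ge1$, the function $\phi-\bp$ is Lipschitz and square integrable, so it tends to zero at infinity. On each vertical line, $\phi_z=w(\phi)+B\cdot\mathbf e$, and $B$ is uniformly small by Lemma \ref{local}. Thus $\phi_z>0$ wherever $\phi=\bp(0)$. This level is therefore crossed exactly once, at a height $h_0(x',t)$. The function $h_0$ is continuous, and for each $t$ it is bounded and $C^1$ in $x'$.

The difference $v_0=\phi-\bp(z-h_0)$ tends to zero uniformly as $t\to\infty$. On bounded ranges of $z-h_0$ this follows from Gronwall's inequality. Outside such ranges, \eqref{wsign} keeps $\phi$ close to $\rho_\pm$. Consequently
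\[
\partial_zv_0=\beta v_0+B\cdot\mathbf e,\qquad v_0|_{z=h_0}=0,
\]
where $\beta$ is bounded and $\pm\beta\le-c$ for $\pm(z-h_0)\ge C$. It follows that $\|v_0\|_{L^2_z}\le C\|B\|_{L^2_z}$ on each line.

Choose a smooth function $\zeta$ increasing from $0$ to $1$, with $\zeta'$ compactly supported in $(\rho_-,\rho_+)$. Set
\[
h_1=\int_\R\big(\zeta(\bp(z))-\zeta(\phi)\big)\dd z=h_0+\int_\R\big(\zeta(\bp(z-h_0))-\zeta(\phi)\big)\dd z .
\]
The first expression shows that $h_1(\cdot,t)\in L^2$. The second integrand and $\zeta'(\phi)$ both vanish for $|z-h_0|\ge C$. Hence $|h_1-h_0|\le C\min\{\|v_0\|_{L^2_z},\|v_0\|_\infty\}$. The remaining estimates follow from
\[
\nabla h_1=-\int\zeta'(\phi)\nabla'\phi\dd z,\qquad\partial_th_1=-\int\zeta'(\phi)\phi_t\dd z,
\]
and
\begin{equation}\label{gradv}
\nabla v_1=B+\big(w(\phi)-w(\phi-v_1)\big)\mathbf e+\bp'(z-h_1)\nabla h_1 .\qedhere
\end{equation}
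\end{proof}

Let $0<k_0\le\frac12$; it will be fixed in Lemma \ref{high}. Define $h$ by applying to $h_1$ a smooth even Fourier cutoff with values in $[0,1]$, equal to $1$ for $|\xi|\le k_0$ and $0$ for $|\xi|\ge2k_0$. Generic constants may now depend on $k_0$. Put
\[
y=z-h,\qquad v=\phi-\bp(y),\qquad\varrho=\rho-\br(y),\qquad\rho^0=\rho_\pm\ \text{ for }\pm y>0 .
\]
A subscript $\Sigma$ denotes the trace on $y=0$, regarded as a function of $x'$.

Both in $L^2$ and in $L^\infty$, the norm of $h-h_1$ is bounded by a multiple of that of $\nabla h_1$. Lemma \ref{graph} and Bernstein's inequality give $\|v\|_\infty+\|\nabla h\|_\infty\to0$ and
\begin{equation}\label{basic}
\|v\|_1+\|\nabla h\|_{L^2\cap L^\infty}\le C\|B\|,\qquad \int U(\varrho)\dd x\le CE,\qquad\|h_t\|_{L^2\cap L^\infty}\le C\cD^{\frac12}.
\end{equation}
We also have
\begin{equation}\label{layer}
|\nabla\phi|+|n-\rho^0|\le C\ee^{-c|y|}+C(|B|+|v|+|\Theta|),
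\end{equation}
where the last term is bounded in $L^2$. The trace theorem in the variables $(x',y)$ gives
\begin{equation}\label{trace}
\|\Theta_\Sigma\|_{\dot H^{1/2}}\le C\cD^{\frac12}.
\end{equation}

\begin{lemma}[Gibbs--Thomson relation]\label{GT}
For almost every large $t$,
\begin{equation}\label{GTeq}
[\rho]\Theta_\Sigma=\sigma\Delta h_1-\dv J+R,
\end{equation}
where $\|R\|_{L^2+L^1}\le C\cD^{1/2}$ and $\|J\|_{\le K}\le C_0K^{1/2}\|B\|$ for $K\le1$. The constant $C_0$ does not depend on $k_0$.
\end{lemma}
\begin{proof}
The third equation of \eqref{model} can be written as
\begin{equation}\label{F}
\Delta\phi-V'(\phi)=F:=\phi_t-r-(n-\nu(\phi)).
\end{equation}
The functions $H$, $\phi_z\nabla'\phi$ and $F\phi_z$ are integrable on vertical cylinders. We may therefore integrate \eqref{ham} in $z$, obtaining $\nabla'\cdot\int\phi_z\nabla'\phi\dd z=\int F\phi_z\dd z$.

Substitute $\phi=\bp(z-h_1)+v_1$ on the left. This gives $\int\phi_z\nabla'\phi\dd z=-\sigma\nabla h_1+J$, where $J=J_1+\nabla J_2$ and
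\[
J_1=\int\partial_zv_1\nabla'\phi\dd z+\nabla h_1\int\bp''(z-h_1)v_1\dd z,\qquad J_2=\int\bp'(z-h_1)v_1\dd z .
\]
Lemma \ref{graph} gives $\|J_1\|_{L^1}\le C\|B\|^2$ and $\|J_2\|\le C\|B\|$, independently of $k_0$. Hence $\|J\|_{\le K}\le CK^{(d-1)/2}\|B\|^2+CK\|B\|$. This proves the bound on $J$, since $\|B\|^2\le2E(0)$.

On the right, use $(n-\nu(\phi))\phi_z=\partial_z\big(p(n)-p(\nu(\phi))\big)-n\Theta_z$. On almost every line, $\Theta\to0$ as $|z|\to\infty$, and the improper integral $-\int\rho^0\Theta_z\dd z$ equals $[\rho]\Theta_\Sigma$. Thus \eqref{GTeq} holds with
\[
R=\int\big((\phi_t-r)\phi_z+(n-\rho^0)\Theta_z\big)\dd z .
\]
The bound on $R$ follows from \eqref{layer}.
\end{proof}

\subsection{Energy estimates}
We first reduce the energy to $\Theta$ and the low frequencies of $h$.

\begin{lemma}\label{high}
One can fix $k_0$ and $T_*$ so that, for almost every $t\ge T_*$ and all $K\le k_0$,
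\[
E^{\frac12}\le C\big(\|\Theta\|+K\|h\|_{\le K}+K^{-\frac32}\cD^{\frac12}\big).
\]
\end{lemma}
\begin{proof}
Equation \eqref{F} is equivalent to $\dv B+w'(\phi)B\cdot\mathbf e=F$. Multiply it by $v$, and use \eqref{gradv} with $(v,h)$ in place of $(v_1,h_1)$. We obtain
\[
\|B\|^2=-\int Fv-\int\bp'(y)B\cdot\nabla h-\int B\cdot\mathbf e\,\big(w(\phi)-w(\phi-v)-w'(\phi)v\big).
\]
By \eqref{basic},
\[
\|B\|\le C\big(\|\Theta\|+\cD^{\frac12}\big)+\sigma^{\frac12}\|\nabla h\|+C\|B\|_\infty\|B\| .
\]
Using \eqref{GTeq} and \eqref{trace} on the frequencies $K\le|\xi|\le2k_0$, we also get
\[
\|\nabla h\|\le K\|h\|_{\le K}+CK^{-\frac32}\cD^{\frac12}+\sigma^{-1}C_0(2k_0)^{\frac12}\|B\| .
\]
Fix $k_0$ so that $\sigma^{-1/2}C_0(2k_0)^{1/2}\le\frac14$. Then choose $T_*$ so large that the preceding lemmas apply and $C\|B\|_\infty\le\frac14$ for $t\ge T_*$. The terms containing $\|B\|$ on the right can now be absorbed. Since $E\le C(\cD+\|\Theta\|^2+\|B\|^2)$, the lemma follows.
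\end{proof}

To connect the low frequencies with the initial data, we extend the notation to $0\le t<T_*$ by
\[
h=h_1=\frac t{T_*}h(T_*),\quad\Theta=0,\quad n=\nu(\phi),\quad J=0,\quad R=-\sigma\Delta h,\quad\cD=D+1 .
\]
The functions $r,y,v,\varrho$ are defined as before, and $\varrho(0)=\varrho_0:=\rho_0-\br$. On this bounded interval, $\phi-\bp$ is bounded in $H^1$, while $\cE$ and $\cD$ are bounded below. Hence \eqref{tail}, \eqref{layer}, \eqref{trace} and Lemma \ref{GT} hold on the whole time axis. So does \eqref{basic}, with $\|B\|^2$ and $E$ replaced by $\cE$.

Put $\mathbb S=m\otimes m/\rho+(p(\rho)-p(n))\mathrm{Id}$. The momentum equation becomes
\begin{equation}\label{mom}
m_t+\alpha m+\dv\mathbb S=r\nabla\phi-n\nabla\Theta .
\end{equation}
We have $\sqrt\rho\le C+|\rho-\nu(\phi)|$, and $\int(|m|^2/\rho+U(r))\dd x\le C\min\{1,\cD\}$. Therefore
\begin{equation}\label{mS}
\|m\|_{L^2+L^1}\le C\min\{\cE,\cD\}^{\frac12},\qquad\|\mathbb S\|_{L^2+L^1}\le C\cD^{\frac12},\qquad\|\Theta\|\le C(\cE+\cD)^{\frac12}.
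\end{equation}
The last bound follows from $|\Theta|\le C(|r|+|\rho-\nu(\phi)|)$.

For the rest of this subsection we work in the variables $(x',y)$; this change of variables preserves volume. The original gradient is written $\nabla_x=\nabla-\nabla h\,\partial_y$. Fix a smooth function $\eta(y)$, equal to $0$ for $|y|\le1$ and $1$ for $|y|\ge2$. Define
\[
\cY=L^1_yL^2_{x'}+L^2_yL^1_{x'}+L^1,\qquad\cY^*=L^\infty_yL^2_{x'}\cap L^2_yL^\infty_{x'}\cap L^\infty .
\]

\begin{lemma}\label{dual}
There are functions $f_1,f_2,f_3$ of $(x',y,\tau)$ with
\[
\|f_1\|_\cY+\|f_2\|_{L^2+L^1}+\|f_3\|_{L^2+L^1}\le C\cD^{\frac12}
\]
and the following property. Let $\Psi$ be continuous across $y=0$ and belong to $C^1([0,t];H^k)$ on each half space, for every $k$. Then
\begin{equation}\label{dualeq}
\begin{aligned}
&\Big[\int\Big(\varrho\Psi+\frac\eta\alpha m\cdot\nabla\Psi\Big)-[\rho]\int h\Psi_\Sigma\dd x'\Big]_{\tau=0}^{\tau=t}\\
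&\quad=\int_0^t\Big\{\int\Big(\varrho\Psi_\tau+\frac{\rho^0}\alpha\Theta\Delta\Psi\Big)
+\int\Big(\frac1\alpha\Theta_\Sigma[\rho^0\Psi_y]-[\rho]h\,\partial_\tau\Psi_\Sigma\Big)\dd x'+\mathcal R\Big\}\dd\tau .
\end{aligned}
\end{equation}
Here derivatives of $\Psi$ are taken off $y=0$, $[\rho^0\Psi_y]=\rho_+\Psi_y|_{y=0^+}-\rho_-\Psi_y|_{y=0^-}$, and
\[
\mathcal R=\int\big(f_1\cdot\nabla\Psi+f_2:\nabla^2\Psi+f_3\cdot\nabla\Psi_\tau\big).
\]
\end{lemma}
\begin{proof}
Let $Z=\eta\nabla\Psi$. Test the mass equation with $\Psi(x',z-h,\tau)$ and \eqref{mom} with $Z(x',z-h,\tau)$. By \eqref{basic} and \eqref{mS}, these test functions are admissible after cutoff and mollification. We obtain
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\int\varrho\Psi&=\int(\varrho\Psi_\tau+m\cdot\nabla\Psi)+[\rho]\int h_\tau\Psi_\Sigma\dd x'-\int\big(m\cdot\nabla h+h_\tau(\varrho+\br-\rho^0)\big)\Psi_y,\\
\frac{\mathrm d}{\mathrm d\tau}\int m\cdot Z&=-\alpha\int m\cdot Z+\int m\cdot(Z_\tau-h_\tau Z_y)+\int\mathbb S:\nabla_xZ+\int(r\nabla_x\phi-n\nabla_x\Theta)\cdot Z .
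\end{align*}
In the first line we used $(\br-\rho^0)'=\br'-[\rho]\delta_{y=0}$. Add $\alpha^{-1}$ times the second line to the first, and extract the term $-\alpha^{-1}\int\rho^0\nabla\Theta\cdot\nabla\Psi$. Green's formula on the two half spaces turns this term into the two terms containing $\Theta$ in \eqref{dualeq}.

It remains to estimate the other coefficients. Up to bounded factors, those of $\nabla^2\Psi$ and $\nabla\Psi_\tau$ are $\mathbb S$, $h_\tau m$ and $m$. They are $O(\cD^{1/2})$ in $L^2+L^1$. Up to bounded factors, the coefficients of $\nabla\Psi$ are of three kinds:
\begin{itemize}
\item $m$, $\mathbb S$, $h_\tau m$ and $\nabla\Theta$ restricted to $|y|\le2$, which lie in $L^1_yL^2_{x'}+L^1$;
\item $h_\tau(\br-\rho^0)$, $r\nabla_x\phi$ and $(n-\rho^0)\nabla\Theta$, which lie in the same space by \eqref{layer};
\item $m\cdot\nabla h$, $h_\tau\varrho$ and $\Theta_y\nabla h$, which lie in $L^2_yL^1_{x'}+L^1$.
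\end{itemize}
By \eqref{basic} and \eqref{mS}, each has norm $O(\cD^{1/2})$ in the space indicated.
\end{proof}

From now on $0<\lambda\le\lambda_0:=k_0^3$, and
\[
K=\lambda^{1/3},\qquad\omega(\xi)=\max\{|\xi|,\lambda^{1/2}\}.
\]
Let $\Pi$ be the spectral projection onto $[0,\lambda]$ for the Dirichlet Laplacian $-\Delta$ on $\{y\ne0\}$. In general we set $I(\lambda)=\|\Pi\varrho_0\|+\lambda^{1/12}$, which tends to zero with $\lambda$. When $\varrho_0,m_0\in L^1$, we set $I(\lambda)=\lambda^{(d+1)/6}$ instead.

\begin{lemma}\label{bulk}
For almost every $t>0$,
\[
\|\Theta(t)\|\le C\Big(\lambda^{-\frac12}\cD(t)^{\frac12}+I(\lambda)+\lambda^{\frac14}\cE(t)^{\frac12}+\int_0^t\big(\lambda^{\frac34}\cD^{\frac12}+\lambda^{\frac54}\cE^{\frac12}\big)\dd\tau\Big).
\]
\end{lemma}
\begin{proof}
Let $f=\Pi f$ with $\|f\|\le1$. Odd reflection and Bernstein's inequality give, on each half space,
\begin{equation}\label{bern}
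\|\nabla^jf\|\le\lambda^{\frac j2},\qquad\|\nabla^jf\|_{\cY^*}\le C\lambda^{\frac j2+\frac14},\qquad\|\nabla^jf\|_\infty\le C\lambda^{\frac j2+\frac d4}.
\end{equation}

\noindent\textbf{Step 1:} \emph{Reduction to $\Pi\varrho$.} Since $\Theta=G'(n)-\phi$ and $W'(\br)=\bp''$, the third equation of \eqref{model} gives
\[
\Theta=W'(n)-W'(\br)-r+\phi_t-\dv_x\big(\nabla_x\phi-\bp'(y)\mathbf e\big),
\]
where $\phi_t$ is the time derivative in the original variables. The field under the divergence is $O(\cE^{1/2})$ in $L^2$. Let $\beta^0=W''(\rho^0)$. As $n-\br=\varrho-r$ is bounded,
\[
|W'(n)-W'(\br)-\beta^0\varrho|\le C\big(|r|+\ee^{-c|y|}|\varrho|+\varrho^2\big).
\]
Pairing with $f\in H^1(\R^d)$ and using \eqref{bern}, we find
\begin{equation}\label{state}
\|\Pi(\Theta-\beta^0\varrho)\|\le C\big(\cD^{\frac12}+\lambda^{\frac14}\cE^{\frac12}\big).
\end{equation}
Lemma \ref{GT} gives
\begin{equation}\label{lowtrace}
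\|\Theta_\Sigma\|_{\le\sqrt\lambda}\le C\big(\cD^{\frac12}+\lambda^{\frac12}\cE^{\frac12}\big).
\end{equation}
Let $\Theta_1$ be the extension of $\Theta_\Sigma$ by the multiplier $\ee^{-\omega|y|}$. The difference $\Theta-\Theta_1$ has zero trace, so
\[
\|(1-\Pi)\Theta\|\le\lambda^{-\frac12}\|\nabla(\Theta-\Theta_1)\|+\|\Theta_1\|\le C\lambda^{-\frac12}\big(\|\nabla\Theta\|+\|\omega^{\frac12}\widehat{\Theta_\Sigma}\|\big).
\]
Combining this with \eqref{trace}, \eqref{state} and \eqref{lowtrace}, we obtain
\begin{equation}\label{Theta}
\|\Theta\|\le C\big(\|\Pi\varrho\|+\lambda^{-\frac12}\cD^{\frac12}+\lambda^{\frac14}\cE^{\frac12}\big).
\end{equation}

\noindent\textbf{Step 2:} \emph{Estimate of $\Pi\varrho$.} In \eqref{dualeq}, take for $\Psi$ the solution of the backward Dirichlet problem
\[
\Psi_\tau+\alpha^{-1}\rho^0\beta^0\Delta\Psi=0\quad(y\neq0),\qquad\Psi_\Sigma=0,\qquad\Psi(t)=f .
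\]
For each $\tau\le t$, the function $\Psi(\tau)$ satisfies \eqref{bern}. The volume term on the right of \eqref{dualeq} is $\alpha^{-1}\int(\Theta-\beta^0\varrho)\rho^0\Delta\Psi$. It is bounded by $C\lambda$ times \eqref{state}. The boundary term is bounded by $C\lambda^{3/4}$ times \eqref{lowtrace}, and $|\mathcal R|\le C\lambda^{3/4}\cD^{1/2}$.

On the left, the momentum term at time $t$ is $O(\lambda^{1/2}\cE(t)^{1/2})$. The initial terms are $O(\|\Pi\varrho_0\|+\lambda^{1/2})$ in general and $O(\lambda^{d/4})$ for integrable data. Since $d/4\ge(d+1)/6$, they are $O(I(\lambda))$ in both cases. Taking the supremum over $f$ and using \eqref{Theta} completes the proof.
\end{proof}

For the interface, let $\varphi$ be a real function on $\R^{d-1}$ with $\|\varphi\|\le1$ and Fourier support in $|\xi|\le K$. Define $\Psi$ by its Fourier transform in $x'$:
\begin{equation}\label{Psi}
\widehat\Psi(\xi,y,\tau)=\ee^{-\kappa|\xi|^3(t-\tau)}\ee^{-\omega|y|}\widehat\varphi(\xi).
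\end{equation}

\begin{lemma}\label{interface}
For every $t>0$,
\begin{equation}\label{inteq}
\begin{aligned}
&\Big|[\rho]\int h(t)\varphi\dd x'+\int\Big(\varrho_0\Psi(0)+\frac\eta\alpha m_0\cdot\nabla\Psi(0)\Big)\Big|\\
&\qquad\le C\lambda^{-\frac14}\cE(t)^{\frac12}+C\lambda^{\frac34}\int_0^t\cE^{\frac12}\dd\tau+CK\int_0^t\cD^{\frac12}\dd\tau .
\end{aligned}
\end{equation}
If $d=3$ and $\int_0^\infty\cD^{1/2}<\infty$, the last term can be replaced by $o(K)$ as $K\to0$, uniformly in $t$ and $\varphi$.
\end{lemma}
\begin{proof}
On the Fourier support we have $\lambda^{1/2}\le\omega\le K$ and $0\le\omega^2-|\xi|^2\le\lambda$. Plancherel's theorem and Bernstein's inequality give
\begin{equation}\label{Psib}
\begin{gathered}
\|\Psi\|\le C\lambda^{-\frac14},\qquad\|\Psi_\tau\|+\|\Delta\Psi\|\le C\lambda^{\frac34},\qquad\|\nabla^j\Psi\|_\infty\le CK^{j+\frac{d-1}2},\\
\|\nabla\Psi\|\le CK^{\frac12},\qquad\|\nabla\Psi\|_{\cY^*}\le CK,\qquad\|(\nabla^2\Psi,\nabla\Psi_\tau)\|_{L^2\cap L^\infty}\le CK^{\frac32}.
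\end{gathered}
\end{equation}
Insert $\Psi$ in \eqref{dualeq}. The volume term at time $t$ on the left is $O(\lambda^{-1/4}\cE(t)^{1/2})$. By \eqref{mS}, the volume term on the right is $O(\lambda^{3/4}(\cE+\cD)^{1/2})$. Also $|\mathcal R|\le CK\cD^{1/2}$.

For the boundary term we use \eqref{GTeq}, the definition of $\kappa$, and the equality $\widehat h=\widehat h_1$ on $|\xi|\le K$. This term is the pairing of $\Psi_\Sigma$ with the function whose Fourier transform is
\[
-\frac{\rho_++\rho_-}\alpha\,\omega\widehat{\Theta_\Sigma}-[\rho]\kappa|\xi|^3\widehat h
=[\rho]\kappa\Big((\omega-|\xi|)|\xi|^2\widehat h+\frac\omega\sigma\big(i\xi\cdot\widehat J-\widehat R\big)\Big).
\]
It is therefore at most $C(\lambda+K^{5/2})\cE^{1/2}+CK\cD^{1/2}$. Since $K^{5/2}\le\lambda^{3/4}\le K$, this proves \eqref{inteq}.

Finally let $d=3$ and $\cD^{1/2}\in L^1(0,\infty)$. Among the terms estimated by $\cD^{1/2}$, only those containing $f_1$ and $R$ are not $O(K^{3/2})$. Now $f_1\in L^1(0,\infty;\cY)$ and $R\in L^1(0,\infty;L^2+L^1)$. Functions integrable in space and time are dense in both spaces, and by \eqref{Psib} their contribution is $O(K^2)$. The uniform bound $O(K)$ thus improves to $o(K)$.
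\end{proof}

\subsection{Proof of Proposition \ref{key}}
Estimate \eqref{tail} has already been proved. By \eqref{Psib}, the initial terms in \eqref{inteq} are $O(\lambda^{-1/4})$ in general and $O(K^{(d-1)/2})$ for integrable data. Multiply \eqref{inteq} by $K=\lambda^{1/3}$ and take the supremum over $\varphi$. This gives
\[
K\|h(t)\|_{\le K}\le C\Big(I(\lambda)+\lambda^{\frac1{12}}\cE(t)^{\frac12}+\int_0^t\big(\lambda^{\frac23}\cD^{\frac12}+\lambda^{\frac{13}{12}}\cE^{\frac12}\big)\dd\tau\Big).
\]
Substituting this bound and Lemma \ref{bulk} into Lemma \ref{high}, we obtain \eqref{keyest}.\qed

\subsection{Proof of Theorem \ref{thm2}}
\textbf{Step 1:} \emph{Decay of the energy.} Let $e_j=\cE(3^j)^{1/2}$ for $j\ge0$. By \eqref{tail} and the Cauchy--Schwarz inequality on the intervals $[3^i,3^{i+1}]$,
\begin{equation}\label{sums}
\int_0^{3^j}\cD^{\frac12}\dd\tau\le C\sum_{i=0}^j3^{i/2}e_i,\qquad\int_0^{3^j}\cE^{\frac12}\dd\tau\le C\sum_{i=0}^j3^ie_i .
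\end{equation}
For almost every $t\in[3^{j-1},3^j]$ we have $e_j\le E(t)^{1/2}+3^{-j}$. Average \eqref{keyest} over this interval, with $\lambda=N3^{-j}$. By \eqref{tail}, the first term contributes at most $CN^{-1/2}e_{j-2}$. Fix $N$ so large that $CN^{-1/2}\le\frac1{10}$. For all large $j$ we obtain
\begin{equation}\label{rec}
e_j\le\frac1{10}e_{j-2}+CI(N3^{-j})+C\sum_{i=0}^j3^{-\frac23(j-i)}3^{-\frac i{12}}e_i .
\end{equation}
The sequence $e_j$ is bounded, so the last two terms tend to zero. Hence $e_j\to0$. Together with Lemma \ref{graph} and \eqref{basic}, this proves part (i).

For integrable data, put $\tilde e_j=3^{(d+1)j/6}e_j$. Since $(d+1)/6\le\frac23$ and $3^{4/3}<5$, \eqref{rec} gives
\[
\tilde e_j\le\frac12\tilde e_{j-2}+C+C\sum_{i=0}^j3^{-\frac i{12}}\tilde e_i .
\]
Choose $i_0$ with $C\sum_{i>i_0}3^{-i/12}\le\frac14$. Then $\max_{i\le j}\tilde e_i\le\frac34\max_{i\le j}\tilde e_i+C$, with $C$ independent of $j$. This proves \eqref{rate}.

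\medskip\noindent\textbf{Step 2:} \emph{The asymptotic profile.} By \eqref{rate} and \eqref{sums}, the integral $\int_0^t\cD^{1/2}$ is $O(\log t)$ for $d=2$ and bounded for $d=3$. Take $\lambda=N/t$ in Lemma \ref{interface}, where $N\ge1$ is now arbitrary but fixed. The first two terms on the right of \eqref{inteq} are $O(t^{-1/12-(d-1)/6})$. The last term is $O(t^{-1/3}\log t)$ for $d=2$ and $o(t^{-1/3})$ for $d=3$. Thus all three are $o(t^{-(d-1)/6})$.

The term containing $m_0$ is $O(K^{(d+1)/2})$. By dominated convergence,
\[
\sup_{|\xi|\le K}\Big|\int\ee^{-ix'\cdot\xi-\omega|y|}\varrho_0\dd x'\mathrm dy-M\Big|\to0 .
\]
With $h_*=-M\Gamma/[\rho]$, we conclude that $\|h-h_*\|_{\le K}=o(t^{-(d-1)/6})$. The frequencies $|\xi|>K$ contribute at most
\[
K^{-1}\big(\|\nabla h\|+\|\nabla h_*\|\big)\le CN^{-\frac13}t^{-\frac{d-1}6},
\]
with $C$ independent of $N$. Letting first $t\to\infty$ and then $N\to\infty$ yields
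\begin{equation}\label{hprof}
\|h-h_*\|=o\big(t^{-(d-1)/6}\big).
\end{equation}

If $f$ is one of $\br,\bp,\bp'$, Taylor's formula gives
\[
\|f(z-h)-f(z)+h_*f'(z)\|\le C\|h-h_*\|+C\|h_*\|_\infty\|h_*\|=o\big(t^{-(d-1)/6}\big).
\]
The norms $\|\varrho\|$, $\|v\|_1$, $\|\nabla h\|$ and $\|\nabla h_*\|$ are all $O(t^{-(d+1)/6})$. This proves \eqref{profile}. Since $\phi-\bp$ is uniformly Lipschitz and tends to zero in $L^2$, it tends to zero uniformly.

If $M\ne0$, then \eqref{hprof} shows that the part of $h$ with $|\xi|\ge t^{-1/3}$ has norm at least $ct^{-(d-1)/6}$. Hence $E\ge c\|\nabla h\|^2\ge ct^{-(d+1)/3}$ for large $t$. The proof is complete.\qed

\section{Global existence of classical solutions (Proof of Theorem \ref{thm3})}\label{s5}

Spatial derivatives of the front are not small. We therefore estimate time derivatives and the vorticity, and recover the spatial derivatives from the equations, as in \cite{STW}.

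\subsection{Reformulation}
Let $\ell=G'(\rho)$, so that $\rho=\nu(\ell)$, and in this section put $q=\ell-\phi$. The system becomes
\begin{equation}\label{sym}
\begin{cases}
\ell_t+u\cdot\nabla\ell+p'(\rho)\dv u=0,\\
u_t+u\cdot\nabla u+\nabla q+\alpha u=0,\\
\phi_t-\Delta\phi+\phi=\nu(\ell).
\end{cases}
\end{equation}
This is a symmetrizable hyperbolic system for $(\ell,u)$, coupled to a heat equation. The standard iteration and Moser estimates \cite{Majda} give a unique local solution in the class of Theorem \ref{thm3}. It continues as long as $(\ell,u)$ stays bounded in $W^{1,\infty}$. Multiplying the equations of \eqref{model} by $q-|u|^2/2$, $u$ and $\phi_t$ gives $E'+D=0$.

Write $f_j=\partial_t^jf$, let $\delta$ be the size of the initial perturbation, and set
\[
\cN=\sum_{j=0}^3\|u_j\|_{3-j}^2+\sum_{j=1}^3\big(\|\ell_j\|_{3-j}^2+\|\phi_j\|_{4-j}^2\big),\qquad
\mathcal X=\sup_{[0,T]}\cN+\int_0^T\cN\dd t .
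\]
The equations give $E(0)+\cN(0)\le C\delta^2$. We make the \emph{a priori} assumption that, for a small $\varepsilon>0$,
\begin{equation}\label{apriori}
\mathcal X\le\varepsilon^2,\qquad\sup_{[0,T]}\|q\|_\infty\le1 .
\end{equation}
By Lemma \ref{bounds}, $\phi$ is bounded, so $\rho$ stays in a compact subset of $(0,\infty)$. Thus $\|q\|\le C\delta$, and the second equation of \eqref{sym} gives
\begin{equation}\label{q3}
\|q\|_3\le C(\delta+\varepsilon).
\end{equation}
In particular $q$ is bounded in $C^{1,1/2}$. Applying Duhamel's formula twice to the third equation bounds $\phi$ first in $C^{1,1/2}$ and then in $C^3$. Hence smooth functions of $\ell$ are bounded multipliers on $H^k$ for $k\le3$, and their gradients are bounded multipliers for $k\le2$. All these bounds are independent of $T$.

We use the product rule $H^i\cdot H^k\subset H^l$, valid for $0\le l\le\min\{i,k\}$ and $i+k-l\ge2$. Write $\nu'=\nu'(\ell)$. For $j=1,2,3$, differentiating \eqref{sym} in time gives
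\begin{equation}\label{diff}
\begin{cases}
\nu'(\partial_t+u\cdot\nabla)\ell_j+\dv(\rho u_j)=O(\cN),\\
(\partial_t+u\cdot\nabla)u_j+\nabla q_j+\alpha u_j=O(\cN),\\
\partial_t\phi_j-\Delta\phi_j+\phi_j-\nu'\ell_j=O(\cN),
\end{cases}
\end{equation}
with errors measured in $H^{3-j}$. For $j=0,1,2$ we likewise have, in $H^{2-j}$,
\begin{equation}\label{diff2}
\nu'\ell_{j+1}+\dv(\rho u_j)=O(\cN),\qquad u_{j+1}+\nabla q_j+\alpha u_j=O(\cN).
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{small}
If \eqref{apriori} holds and $\varepsilon,\delta$ are small, then $\mathcal X\le C(\delta^2+\mathcal X^{3/2})$, with $C$ independent of $T$.
\end{lemma}
\begin{proof}
Put $\mathcal Z=\delta^2+\mathcal X^{3/2}$.

\medskip\noindent\textbf{Step 1:} \emph{Time derivatives.} The energy identity gives $\sup\|u\|^2+\int_0^T(\|u\|^2+\|\phi_1\|^2)\le C\delta^2$. For $j=1,2,3$, let
\[
\mathcal G_j=\frac12\int\big(\rho|u_j|^2+\nu'\ell_j^2-2\nu'\ell_j\phi_j+\phi_j^2+|\nabla\phi_j|^2\big)\dd x .
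\]
Multiply the equations in \eqref{diff} by $q_j$, $\rho u_j$ and $\phi_{j+1}$, and add. The terms containing $\dv(\rho u_j)$ and $\nabla q_j$ cancel. Integrating the transport terms by parts, we get
\[
\mathcal G_j'+c\|u_j\|^2+\tfrac12\|\phi_{j+1}\|^2\le C\cN^{3/2}.
\]
Moreover,
\[
\mathcal G_j\ge c\|(u_j,\ell_j,\nabla\phi_j)\|^2-C\|\phi_j\|^2,\qquad\sup\|\phi_j\|^2\le C\delta^2+2\int_0^T\|\phi_j\|\|\phi_{j+1}\|\dd t .
\]
Young's inequality and induction on $j$ now yield
\begin{equation}\label{time}
\sup\big(\|u_j\|^2+\|\ell_j\|^2+\|\phi_j\|_1^2\big)+\int_0^T\big(\|u_j\|^2+\|\phi_{j+1}\|^2\big)\dd t\le C\mathcal Z .
\end{equation}
Next multiply the first equation of \eqref{diff2}, with index $j-1$, by $q_j$:
\[
\int\nu'\ell_j(\ell_j-\phi_j)=\frac{\mathrm d}{\mathrm dt}\int\rho u_{j-1}\cdot\nabla q_{j-1}-\int\rho u_j\cdot\nabla q_{j-1}+O(\cN^{3/2}).
\]
The second equation of \eqref{diff2} and \eqref{time} then give $\int_0^T\|\ell_j\|^2\le C\mathcal Z$. Testing the third equation of \eqref{diff} with $\phi_j$ gives $\int_0^T\|\phi_j\|_1^2\le C\mathcal Z$.

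\medskip\noindent\textbf{Step 2:} \emph{Vorticity.} The function $\Omega=\operatorname{curl}u$ solves $\Omega_t+\alpha\Omega=-\operatorname{curl}(u\cdot\nabla u)$. The usual transport estimate gives
\[
\sup\|\Omega\|_2^2+\int_0^T\|\Omega\|_2^2\dd t\le C\mathcal Z .
\]
The same equation shows that $\operatorname{curl}u_j=(-\alpha)^j\Omega+O(\cN)$ in $H^{2-j}$ for $j\le2$.

\medskip\noindent\textbf{Step 3:} \emph{Spatial derivatives.} Let $j+k\le2$. From \eqref{diff}, \eqref{diff2} and the div-curl estimate we obtain
\begin{align*}
\|u_j\|_{k+1}&\le C\big(\|\ell_{j+1}\|_k+\|u_j\|_k+\|\Omega\|_2+\cN\big),\\
\|\ell_j\|_{k+1}+\|\phi_j\|_{k+2}&\le C\big(\|(u_{j+1},u_j,\phi_{j+1},\ell_j)\|_k+\cN\big)\qquad(j\ge1).
\end{align*}
Induction on $k$ gives
\[
\cN\le C\Big(\sum_{j=0}^3\|u_j\|^2+\sum_{j=1}^3\big(\|\ell_j\|^2+\|\phi_j\|_1^2\big)+\|\Omega\|_2^2+\cN^2\Big).
\]
The lemma follows from Steps 1 and 2.
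\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Choose $\varepsilon$ small, and then $\delta_0\ll\varepsilon$. Lemma \ref{small} and \eqref{q3} strictly improve both bounds in \eqref{apriori}. By continuity, the solution is global, $\rho$ is bounded away from zero, and $(q,u)$ is bounded in $H^3$.

This solution satisfies Definition \ref{def}, so Theorem \ref{thm2} applies. In particular $(q,u)\to0$ in $L^2$, and by interpolation also in $L^\infty$. Since $\rho=\nu(\phi+q)$, the uniform convergence of $\rho$ and $m$ follows from that of $\phi$. This proves Theorem \ref{thm3}.\qed

\end{document}
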